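\documentclass[pra,onecolumn,nofootinbib,amssymb,amsfonts,amsmath]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Cumulative gravitational frequency shift of light trapped by an optical soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational redshift depends only on where light is emitted and detected, so it cannot be accumulated by going up and down repeatedly. A moving refractive index perturbation lifts this restriction. We show that a probe pulse trapped by a soliton, in a fiber that rises and falls $M$ times with a resonant period, acquires a gravitational frequency shift proportional to $M$. We obtain the shift in closed form, in wave optics and to first order in the gravitational field, for a lossless Kerr fiber with second-order dispersion at each carrier frequency. For a perfectly stiff medium and illustrative parameters it is $33M$ times the redshift across the apparatus, compared with a factor $6.6$ reported for a single reflection off a soliton. We prove that linear growth is the fastest possible at bounded bandwidth for symmetric pulses, and that the scheme reaches up to $\pi/4$ of the corresponding bound. We also solve the single-reflection problem analytically. We recover the reported numerical values and find that their leading term cancels almost entirely if the soliton moves at its local group velocity.
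\end{abstract}
\maketitle

\section{Introduction}

A gravitational field acts on light like a refractive medium, and a moving medium acts like a gravitational field~\cite{gordon,plebanski}. In fiber optics the moving medium can be made of light itself. A soliton carries a refractive index perturbation (RIP), which reflects a weak co-propagating probe and changes its frequency~\cite{philbin,rubino}. The change is sensitive to the motion of the soliton, as is known from studies of Raman deceleration~\cite{gorbach,robertson}.

Belenchia, Spengler, R\"atzel and Braun~\cite{belenchia} proposed to use this sensitivity for gravimetry. They integrated the ray equations numerically for one reflection in a vertical fiber and one in a horizontal fiber, and compared the outgoing local frequencies through
\begin{equation}\label{Xi}
\Xi=\frac{\omega_\perp-\omega_\parallel}{\omega_\perp+\omega_\parallel}.
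\end{equation}
For a stiff medium they found $\Xi\approx9.35\times10^{-18}$, which is $6.6$ times the ordinary redshift. With the photoelastic effect of the fiber's weight they found $\Xi\approx3.97\times10^{-9}$. They left open the extension of the scattering law of Ref.~\cite{rubino} to an inhomogeneous medium and an accelerated RIP.

Other proposals convert the static redshift into a larger signal of a different kind: a delay or phase in fibers~\cite{manly,hilweg}, a deflection of slow light~\cite{dressel} or, recently, a scattering phase at an ultranarrow resonance~\cite{paczos}. There the frequency shift itself keeps its ordinary value. Frequency shifts can be accumulated along a folded path synchronized with a gravitational wave~\cite{schutzhold,he}, but this relies on the time dependence of the metric.

Here we show that an RIP makes it possible to accumulate the frequency shift due to a \emph{static} field. The ratio of the shift to the redshift across the apparatus then grows linearly with the number of folds of the fiber. We use the states in which a soliton traps a weak pulse of a different color, studied by Melchert \emph{et al.}~\cite{melchert,melchert2}. Resonant driving of trapped optical pulses is also known, for instance with a modulated external potential~\cite{loop}. What we add is that a static gravitational field supplies such a drive in a folded fiber, a closed formula for the resulting shift, and a nearly matching upper bound.

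Section~\ref{sec:model} sets up the propagation problem and derives a general formula for the shift of a ray. Section~\ref{sec:rip} applies it to the configuration of Ref.~\cite{belenchia}, explains why that configuration has to be changed, and introduces the folded setup. The main result and the bound are in Sec.~\ref{sec:results}, and their limitations are discussed in Sec.~\ref{sec:disc}. All our numbers are evaluations of closed formulas.

\section{Guided light in a weak gravitational field}\label{sec:model}

\subsection{Hamiltonian formalism}

Consider a thin fiber of any shape, at rest in a static spacetime, and let $\ell\in[0,L]$ be the proper length along it. The metric induced on its world sheet is
\begin{equation}\label{metric}
ds^2=-N(\ell)^2c^2dt^2+d\ell^2,\qquad N\simeq1+\Phi(\ell)/c^2,
\end{equation}
where $\Phi$ is the Newtonian potential and $\Phi(0)=0$. Light with frequency $\nu$ conjugate to $t$ has the local frequency $\omega=\nu/N$.

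The weight of the fiber produces an axial strain $S$. If the fiber hangs freely or is guided without friction, the balance of tangential forces reads $Y\,dS=\rho_m\,d\Phi$, with $Y$ the Young modulus and $\rho_m$ the density. Measuring the strain from its value at the input, we have
\begin{equation}\label{strain}
S=\Phi/c_s^2,\qquad c_s^2=Y/\rho_m .
\end{equation}
A perfectly stiff medium has $S=0$.

As in Ref.~\cite{belenchia}, the medium responds to the local frequency and the local strain. If $\beta(\omega,S)$ is the propagation constant, forward-moving light has the wavenumber
\begin{equation}\label{K}
K(\nu,\ell)=\beta\big(\nu/N(\ell),S(\ell)\big),
\end{equation}
and an RIP $\delta n$ adds $V=\omega\,\delta n/c$ to it. We write $\beta_j=\partial_\omega^j\beta$. A subscript $p$ refers to the pump pulse that creates the RIP, whose frequency is $\nu_p$.

Let the center of the RIP reach the position $\ell$ at the time $T(\ell)$, and set $\tau=t-T(\ell)$. With $\ell$ as the parameter, the ray equations~\cite{perlick} are
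\begin{equation}\label{rays}
\frac{d\tau}{d\ell}=\frac{\partial h}{\partial\nu},\qquad
\frac{d\nu}{d\ell}=-\frac{\partial h}{\partial\tau},\qquad
h=K+V-\nu\,T'(\ell).
\end{equation}

\subsection{Frequency shift of a ray}

Expand $h=h_0(\nu,\tau)+\Phi(\ell)\,h_1(\nu,\tau)$ to first order, and take a ray that starts and ends outside the RIP. Without gravity $h_0$ is conserved. The condition $h_0(\nu_{\rm out})=h_0(\nu_{\rm in})$ is the scattering law of Ref.~\cite{rubino}.

With gravity, Eq.~\eqref{rays} gives $dh/d\ell=\partial_\ell h=\Phi'h_1$. Therefore
\begin{equation}
h_0\big(\nu(L)\big)-h_0(\nu_{\rm in})
=\int_0^L\Phi'h_1\,d\ell-\Phi h_1\Big|_{\ell=L}.
\end{equation}
Write $\nu(L)=\nu_{\rm out}+\delta\nu$, assume $u=\partial_\nu h_0(\nu_{\rm out})\neq0$, and integrate by parts. To first order,
\begin{equation}\label{response}
\delta\nu=-\frac1u\int_0^L\Phi\,\frac{dh_1}{d\ell}\,d\ell ,
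\end{equation}
with $h_1$ evaluated on the unperturbed ray. This is the extension called for in Ref.~\cite{belenchia}. It holds for any dispersion, RIP profile and fiber path, and for any number of reflections.

The integrand vanishes outside the RIP. A reflection that is short on the scale over which $\Phi$ varies, and takes place at the potential $\Phi_*$, thus gives
\begin{equation}\label{thin}
\delta\nu=-\Phi_*\,\frac{h_1(\nu_{\rm out})-h_1(\nu_{\rm in})}{u},\qquad
\Xi=\frac{\delta\nu}{2\nu_{\rm out}}-\frac{\Phi(L)}{2c^2}.
\end{equation}
In a vertical fiber $\Phi_*=gz_*$, where $z_*$ is the height of the collision. The term of Eq.~\eqref{response} omitted in Eq.~\eqref{thin} is then $-(g/u)\int(\ell-z_*)\,dh_1$. It does not depend on $z_*$, because a change of the initial delay only translates the unperturbed ray.

\section{Frequency shift in the presence of an RIP}\label{sec:rip}

\subsection{Motion of the RIP}

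In a static medium each spectral component keeps its frequency $\nu$ and acquires the phase $\int_0^\ell K\,d\ell'$. The arrival time of the pump is the derivative of this phase with respect to $\nu$, so that
\begin{equation}\label{Tprime}
T'(\ell)=\partial_\nu K(\nu_p,\ell)=N^{-1}\beta_1(\nu_p/N,S).
\end{equation}
The Kerr non-linearity does not change this at the level of the non-linear Schr\"odinger equation~\cite{agrawal}. With the carrier phase $\int_0^\ell K(\nu_p,\ell')d\ell'-\nu_pt$ removed, the pump envelope obeys
\begin{equation}\label{pump}
i\partial_\ell A=\tfrac12\,\partial_\nu^2K(\nu_p,\ell)\,\partial_\tau^2A-\gamma_p(\ell)|A|^2A .
\end{equation}
This equation is invariant under $\tau\to-\tau$, however its coefficients depend on $\ell$. A symmetric input may change its width, but it stays symmetric about $\tau=0$.

Reference~\cite{belenchia} uses a different velocity, taken from Ref.~\cite{spengler}. It is the group velocity multiplied by
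\begin{equation}\label{extra}
1+z\,\tilde\kappa_0'(z)/\tilde\kappa_0(z),
\end{equation}
where $\tilde\kappa_0$ is the carrier wavenumber with respect to the isotropic vertical coordinate $z$. This factor depends on the choice of the origin of $z$. We show in Appendix~\ref{app:vel} that it comes from dropping a term of first order in the envelope equation, and that it disappears when this term is kept. We therefore use Eq.~\eqref{Tprime}, and include the factor \eqref{extra} only for comparison.

\subsection{A single reflection}

Table~\ref{tab:single} shows Eq.~\eqref{thin} for the parameters of Ref.~\cite{belenchia}; the evaluation is in Appendix~\ref{app:single}. With the factor \eqref{extra}, and with no fitted parameter, we recover the three photoelastic values of that work to about $3\%$ and the stiff value to about $13\%$.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccc}
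Photoelasticity & Reported in \cite{belenchia} & Eq.~\eqref{thin} with factor \eqref{extra} & Eq.~\eqref{thin} with Eq.~\eqref{Tprime}\\ \hline
None & $9.35\times10^{-18}$ & $8.1\times10^{-18}$ & $-1.42\times10^{-18}$\\
Probe only & $4.25\times10^{-9}$ & $4.11\times10^{-9}$ & $4.11\times10^{-9}$\\
RIP only & $-2.76\times10^{-10}$ & $-2.68\times10^{-10}$ & $-4.11\times10^{-9}$\\
Probe and RIP & $3.97\times10^{-9}$ & $3.84\times10^{-9}$ & $2\times10^{-12}$
\end{tabular}
\end{ruledtabular}
\caption{The relative shift $\Xi$ for one reflection. The last two columns omit the term that is independent of $z_*$, which may exceed the very small final entry. The value $-1.42\times10^{-18}$ is the ordinary redshift quoted in Ref.~\cite{belenchia}.}
\label{tab:single}
\end{table}

With the group velocity \eqref{Tprime}, the effects on the probe and on the RIP cancel almost completely. The reason is an exact property of the Cauchy dispersion law. Let the pump and the probe share $\beta=a(S)\,\omega+b(S)\,\omega^3$. Outside the RIP, Eqs.~\eqref{K}, \eqref{rays} and \eqref{Tprime} give
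\begin{equation}
h=\frac{b(S)}{N^3}\,\big(\nu^3-3\nu_p^2\,\nu\big).
\end{equation}
A short reflection conserves $h$, and so
\begin{equation}\label{null}
\nu_{\rm out}^2+\nu_{\rm out}\nu_{\rm in}+\nu_{\rm in}^2=3\nu_p^2 .
\end{equation}
Neither $N$ nor $S$ appears. To all orders in the field, the detector sees just the ordinary redshift. The photoelastic law of Ref.~\cite{belenchia} departs from the Cauchy form only at second order in the dispersion coefficient, which accounts for the small residue in the table.

\subsection{Operational setup}\label{sec:setup}

Two changes are needed. The pump and the probe must respond differently to gravity, to avoid Eq.~\eqref{null}. They must also interact repeatedly, to escape the fixed ratio between $\delta\nu$ and $\Phi_*$ in Eq.~\eqref{thin}.

We take a probe of carrier frequency $\nu_0$ that has the same group velocity as the pump at the input. Both have anomalous dispersion, $\beta_2<0$ and $\beta_{2p}<0$, as can happen in a waveguide with two anomalous bands~\cite{melchert,melchert2}. From now on $\beta_j$ and $\beta_{jp}$ denote values at the two carriers. We assume a lossless fiber, an instantaneous Kerr response, and dispersion of second order about each carrier. The probe is too weak to act on the pump and couples to it by cross-phase modulation only.

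The pump then obeys Eq.~\eqref{pump}, and the probe envelope obeys
\begin{equation}\label{probe}
i\partial_\ell\psi=\Big[-\tfrac12\,\partial_\nu^2K(\nu_0,\ell)\,\hat\Omega^2-w(\ell)\,\hat\Omega-V(\tau,\ell)\Big]\psi ,
\qquad V=2\gamma(\ell)|A|^2 .
\end{equation}
Here $\hat\Omega=i\partial_\tau$ represents $\nu-\nu_0$, and $w=\partial_\nu K(\nu_0,\ell)-T'(\ell)$ is the walk-off between the pulses. We will not need the dependence of the Kerr coefficients $\gamma$ and $\gamma_p$ on $\Phi$.

Since $\beta_1=\beta_{1p}$, the common prefactor $N^{-1}$ in the two terms of $w$ has no effect at first order. Expanding the arguments and using Eq.~\eqref{strain}, we find
\begin{equation}\label{G}
w=-\beta_2\,\Omega_m,\qquad \Omega_m(\ell)=\nu_0\,\mathcal G\,\frac{\Phi(\ell)}{c^2},\qquad
\mathcal G=1-\frac{\nu_p\beta_{2p}}{\nu_0\beta_2}-\frac{c^2}{c_s^2}\,\frac{\partial_S(\beta_1-\beta_{1p})}{\nu_0\beta_2}.
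\end{equation}
Thus $\nu_0+\Omega_m(\ell)$ is the frequency that travels together with the pump at the position $\ell$. The last term of $\mathcal G$ is absent in a stiff medium.

The pump is launched as a fundamental soliton of duration $T_0$, with $|A|^2=|\beta_{2p}|(\gamma_pT_0^2)^{-1}\,\mathrm{sech}^2(\tau/T_0)$. Without gravity, Eq.~\eqref{probe} becomes $i\partial_\ell\psi=\hat H_0\psi$, with the P\"oschl--Teller operator
\begin{equation}\label{H0}
\hat H_0=\frac{|\beta_2|}{2}\Big[-\partial_\tau^2-\frac{\alpha(\alpha+1)}{T_0^2}\,\mathrm{sech}^2\frac{\tau}{T_0}\Big],\qquad
\alpha(\alpha+1)=\frac{4\gamma\beta_{2p}}{\gamma_p\beta_2}.
\end{equation}
We assume $\alpha\ge2$ and launch the probe in the normalized ground state $\psi_0\propto\mathrm{sech}^\alpha(\tau/T_0)$. The two lowest eigenvalues of $\hat H_0$ differ by
\begin{equation}\label{q}
q=\frac{(2\alpha-1)|\beta_2|}{2T_0^2}.
\end{equation}

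Finally, we wind the fiber so that its height oscillates $M$ times with this wavenumber, over a total vertical extent $Z\le2/q$:
\begin{equation}\label{path}
\Phi(\ell)=\tfrac12\,gZ\sin q\ell,\qquad L=2\pi M/q .
\end{equation}
For $Z=2/q$ this is a circular coil in a vertical plane. For smaller $Z$ it can be realized by winding the fiber up and down a vertical drum. The reference arm is an identical fiber on an equipotential surface, and $\omega_\perp$, $\omega_\parallel$ in Eq.~\eqref{Xi} are the mean frequencies of the two output spectra. The input and the output are at the same height, so the ordinary redshift does not contribute.

\section{Results}\label{sec:results}

\subsection{Cumulative shift}

Our main result is the following. \emph{For the setup of Sec.~\ref{sec:setup} and every integer $M\ge1$, the relative shift to first order in $g$ is}
\begin{equation}\label{main}
\boxed{\;\Xi=-\mathcal G\,\frac{gZ}{4c^2}\,\big(\pi C_\alpha M+r_M\big),\qquad |r_M|\le\frac{12}{7}\,(1-C_\alpha),\;}
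\end{equation}
\emph{where}
\begin{equation}\label{C}
C_\alpha=(\alpha-1)\big(\alpha-\tfrac12\big)\left[\frac{\Gamma(\alpha-\frac12)}{\Gamma(\alpha)}\right]^4 .
\end{equation}
One has $C_2=3\pi^2/32\approx0.925$, $C_8\approx0.998$, and $C_\alpha\to1$ for large $\alpha$. The redshift across the apparatus corresponds to $|\Xi_{\rm red}|=gZ/2c^2$. Hence the amplification is $|\Xi/\Xi_{\rm red}|\simeq\frac\pi2|\mathcal G|M$.

The derivation uses neither geometric optics nor a two-level approximation, and it allows the soliton to deform. Let $\hat H_1(\ell)$ be the first-order part of the operator in Eq.~\eqref{probe}. First-order perturbation theory~\cite{kubo} gives the shift of the mean frequency as
\begin{equation}\label{kubo}
\delta\nu=-i\int_0^L\big\langle\big[\hat\Omega_I(L),\hat H_{1,I}(\ell)\big]\big\rangle\,d\ell ,
\end{equation}
where $I$ denotes the interaction picture and the average is taken in the input state.

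The operator $\hat H_1$ consists of $-w\hat\Omega$, the change of the dispersion term, and the change of $V$. The last two are even under $\tau\to-\tau$, because the pump stays symmetric. Since $\hat H_0$ and $\psi_0$ are even and $\hat\Omega$ is odd, these two terms contribute exactly zero to Eq.~\eqref{kubo}. We are left with
\begin{equation}\label{kubo2}
\delta\nu=i\int_0^Lw(\ell)\,\big\langle\big[\hat\Omega_I(L),\hat\Omega_I(\ell)\big]\big\rangle\,d\ell .
\end{equation}

Let $E_0$ be the lowest eigenvalue of $\hat H_0$, and let $d\rho(k)$ be the spectral measure of $\hat H_0-E_0$ in the vector $\hat\Omega\psi_0$. It includes the continuum. Its total weight is $W^2=\langle\hat\Omega^2\rangle$, the squared rms bandwidth of the probe. The averaged commutator in Eq.~\eqref{kubo2} equals $-2i\int d\rho(k)\sin k(L-\ell)$. With $w=|\beta_2|\Omega_m$ and $d\mu=2|\beta_2|\,d\rho/k$, we obtain for an arbitrary path
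\begin{equation}\label{general}
\delta\nu=\int d\mu(k)\int_0^L\Omega_m(\ell)\,k\sin k(L-\ell)\,d\ell .
\end{equation}

Three properties of the positive measure $\mu$ are established in Appendix~\ref{app:PT}:
\begin{enumerate}
\item[(i)] its total weight is one;
\item[(ii)] it has an atom of weight $C_\alpha$ at $k=q$;
\item[(iii)] the remaining weight lies at $k\ge4q/3$.
\end{enumerate}
For the path \eqref{path} we need the integral
\begin{equation}
J(k)=\int_0^Lk\sin q\ell\,\sin k(L-\ell)\,d\ell=-\frac{kq}{k^2-q^2}\,\sin kL ,
\end{equation}
where we used $\sin qL=0$. At resonance its limit is $J(q)=-qL/2=-\pi M$. For $k\ge4q/3$ the prefactor is decreasing in $k$, so $|J(k)|\le12/7$. Equation~\eqref{general} therefore gives
\begin{equation}
\delta\nu=-\nu_0\,\mathcal G\,\frac{gZ}{2c^2}\,\big(\pi C_\alpha M+r_M\big),
\end{equation}
with $r_M$ bounded as stated. The mean frequency in the reference arm stays at $\nu_0$, so $\Xi=\delta\nu/2\nu_0$. This proves Eq.~\eqref{main}.

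Equation~\eqref{general} has two further consequences.

\emph{Folding is necessary.} Integration by parts gives $\delta\nu=\int d\mu\int_0^L\Omega_m'\,[1-\cos k(L-\ell)]\,d\ell$. A fiber of any length that only rises therefore has $|\delta\nu|\le2|\Omega_m(L)|$.

\emph{Frequency errors of the lasers do not accumulate.} A constant walk-off, due for instance to a detuned pump or a uniform strain, gives $\delta\nu=\Omega_m\int d\mu\,(1-\cos kL)$. The resonant atom drops out because $\cos qL=1$, so $|\delta\nu|\le2(1-C_\alpha)|\Omega_m|$ for every $M$. Likewise, let the probe be detuned by a small $\epsilon$. The substitution $\psi\to e^{-i\epsilon\tau}\psi$ turns this into a frequency offset $\epsilon$ and a constant $\Omega_m=-\epsilon$. The output changes by $\epsilon\int d\mu\cos kL$, which is at most $|\epsilon|$ in magnitude.

Table~\ref{tab:folded} illustrates Eq.~\eqref{main} with the parameters of Appendix~\ref{app:par}. The values of Ref.~\cite{belenchia} refer to a shorter apparatus, with the detector above the collision. For a comparison at equal height we also move that collision to the top of a $1$~m fiber and keep the factor \eqref{extra}. The folded fiber exceeds even these values, from $M=1$ in the stiff case and from $M=20$ in the photoelastic case.

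\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Stiff: $|\Xi/\Xi_{\rm red}|$ & Stiff: $|\Xi|$ & Photoelastic: $|\Xi|$\\ \hline
One reflection, as reported in \cite{belenchia} & $6.6$ & $9.4\times10^{-18}$ & $4.0\times10^{-9}$\\
One reflection at $1$~m, with factor \eqref{extra} & $27$ & $1.5\times10^{-15}$ & $6.3\times10^{-7}$\\
Folded, $M=1$ & $33$ & $1.8\times10^{-15}$ & $3.2\times10^{-8}$\\
Folded, $M=10$ & $3.3\times10^{2}$ & $1.8\times10^{-14}$ & $3.2\times10^{-7}$\\
Folded, $M=100$ & $3.3\times10^{3}$ & $1.8\times10^{-13}$ & $3.2\times10^{-6}$
\end{tabular}
\end{ruledtabular}
\caption{Shifts in the field of the Earth. The folded fiber has $Z=1$~m and a length of $209$~m per period.}
\label{tab:folded}
\end{table}

\subsection{Upper bound}

Could a more elaborate RIP, such as a pulse train or a parametrically modulated trap, give faster growth? It cannot, unless the probe spectrum also broadens.

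\emph{Let $V(\tau,\ell)$ be any real potential in Eq.~\eqref{probe}, and let the input state be arbitrary. Suppose that, without gravity, the rms bandwidth of the probe is at most $W$ along the whole fiber. Then the first-order shift caused by the walk-off obeys}
\begin{equation}\label{bound}
|\delta\nu|\le2W^2\int_0^L|w|\,d\ell=\frac{2W^2\nu_0|\beta_2\mathcal G|}{c^2}\int_0^L|\Phi|\,d\ell .
\end{equation}
\emph{If $V$ and the input are even in $\tau$, this is a bound on the entire first-order shift.}

The argument is the one that limits the estimation of a parameter in a controlled quantum system~\cite{pang}. Equation~\eqref{kubo2} gives the contribution of the walk-off for any unperturbed unitary evolution. By Robertson's inequality, the modulus of the averaged commutator is at most twice the product of the rms bandwidths at $L$ and at $\ell$. This yields Eq.~\eqref{bound}. In the even case the other contributions vanish by parity, as before.

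At fixed height and bandwidth, the shift can thus grow at most linearly with $L$. To compare constants, let $w=w_0\sin q\ell$. The bound is then $(4/\pi)W^2|w_0|L$. The resonant term of our result has the magnitude $f_\alpha W^2|w_0|L$, where
\begin{equation}\label{f}
f_\alpha=\frac{\rho(\{q\})}{W^2}=\Big(1-\frac1{4\alpha^2}\Big)C_\alpha .
\end{equation}
A single soliton therefore attains the fraction $\pi f_\alpha/4$ of the bound for large $M$. For $\alpha=8$ this is $78\%$.

The constant $2$ in Eq.~\eqref{bound} cannot be lowered. At $L-\ell=\pi/2q$, the kernel $2\int d\rho\,\sin k(L-\ell)$ that multiplies $w$ is at least $2(2f_\alpha-1)W^2$. A path with $\Phi$ concentrated near this point approaches equality as $\alpha\to\infty$.

\subsection{Physical intuition}

The accumulation can be pictured with rays. Let a probe bounce between two RIPs, as in a temporal waveguide~\cite{plansinis}. For second-order dispersion, $h=\frac12\beta_2(\Omega-\Omega_m)^2$ outside the RIPs, up to a term independent of the detuning $\Omega=\nu-\nu_0$. A short reflection thus mirrors the frequency about the local matching value, $\Omega\to2\Omega_m-\Omega$. Between reflections $\Omega$ is constant, since the background is static.

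Two reflections at the same height undo each other. Two reflections at heights that differ by $Z$ are mirror images about different points, and together they make a translation,
\begin{equation}
\Omega\;\to\;\Omega\pm2\nu_0\,\mathcal G\,gZ/c^2 .
\end{equation}
If the fiber rises and falls in step with the bounces, these translations add up. The mechanism is of the same type as Fermi acceleration~\cite{fermi}. The energy is exchanged with the pump, and gravity sets the size and the sign of the exchange.

A bouncing pulse eventually spreads and loses step with the folds. The trapped state does not spread, and its oscillation in the soliton has the fixed period $2\pi/q$. This is why the shift in Eq.~\eqref{main} keeps growing.

\section{Discussion}\label{sec:disc}

We have shown that a soliton lets a probe accumulate the frequency shift due to a static gravitational field. The amplification over the redshift is proportional to the number of folds, even in a stiff medium, and the rate of growth is close to the largest one allowed by the bandwidth. Fiber length takes the place of height. For a circular coil, Eq.~\eqref{main} gives $|\delta\nu|/\nu_0\simeq|\mathcal G|\,gL/2c^2$, the change of the matching frequency over a tower of height $L/2$.

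The result has several limits. Equation~\eqref{main} is the exact linear response of the model at each $M$. At a given $g$ it applies while $|\delta\nu|\ll W$ and while the phases accumulated from the even part of $\hat H_1$ are small. In Table~\ref{tab:folded}, $|\delta\nu|/W$ is at most $2\times10^{-3}$. We have neglected higher-order dispersion and, like Ref.~\cite{belenchia}, loss and Raman scattering. Over kilometers of silica these effects would matter. Our parameters do not describe an existing fiber, and we have not shown that large $M$ can be reached in practice.

A large frequency shift also does not by itself imply a better sensitivity than phase measurements~\cite{hilweg,paczos}, and we do not claim one. With $\mathcal N$ independent photons the mean frequency is resolved to $W/\sqrt{\mathcal N}$. For $M=100$, a signal-to-noise ratio of one requires about $3\times10^5$ photons for the photoelastic shift and about $10^{20}$ for the stiff shift. The photoelastic term is therefore the natural target for gravimetry.

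Finally, Ref.~\cite{belenchia} raises the prospect of detecting gravitomagnetism in similar setups. For a fiber at rest in a stationary spacetime, the time part of Eq.~\eqref{metric} becomes $-N^2[c\,dt-\sigma(\ell)\,d\ell]^2$, where $\sigma$ is the gravitomagnetic potential along the fiber. The substitution $ct\to ct+\int\sigma\,d\ell$ removes it. Within the scalar one-dimensional description, this potential delays the pump and the probe equally and leaves the output spectrum unchanged. To detect it in this way, the two pulses would have to follow different paths.

\appendix

\section{Velocity of the RIP}\label{app:vel}

In Ref.~\cite{spengler} the field is written as $\mathcal E(z,t)\,e^{i[\tilde\kappa_0(z)z-\nu_pt]}$. The local wavenumber of this carrier is $\chi=\tilde\kappa_0+z\tilde\kappa_0'$. Let $Q$ be the local wavenumber of a spectral component of the envelope $\mathcal E$. At eikonal order the wave equation requires
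\begin{equation}\label{eik}
\chi^2+2\chi Q+Q^2=\tilde\kappa(\nu,z)^2 .
\end{equation}
The forward root is $Q=\tilde\kappa-\chi$. The inverse velocity of the envelope is therefore $\partial_\nu Q=\partial_\nu\tilde\kappa\equiv\tilde\kappa_1$, in agreement with Eq.~\eqref{Tprime}.

Neglecting $\partial_z^2\mathcal E$ removes $Q^2$ from Eq.~\eqref{eik}. At $\nu=\nu_p$ one then finds
\begin{equation}
\partial_\nu Q=\frac{\tilde\kappa_0\tilde\kappa_1}{\chi}=\frac{\tilde\kappa_1}{1+z\tilde\kappa_0'/\tilde\kappa_0},
\end{equation}
which is the velocity law of Ref.~\cite{spengler}. However, with this carrier $Q=-z\tilde\kappa_0'$ at the central frequency. The neglected term has $\partial_\nu Q^2=-2z\tilde\kappa_0'\tilde\kappa_1$, which is of the same order as the effect under study. The factor \eqref{extra} is thus a property of the truncated envelope equation and not of the wave equation.

\section{Evaluation of the single reflection}\label{app:single}

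Reference~\cite{belenchia} uses $n=A_C+B_C/\lambda^2$ with $A_C=1.458$ and $B_C=0.00354\,\mu\mathrm m^2$. Strain changes the index by $-\frac12Pn^3S$, with $P=0.271$ and $c_s=5720$~m/s. The probe has $\lambda_0=527$~nm and is delayed by $\tau_0=8.65\times10^{-13}$~s. The group index of the RIP is $n_v=1/0.65$. The radii given there correspond to $g/c^2=1.106\times10^{-16}\,\mathrm m^{-1}$ and $g/c_s^2=3.039\times10^{-7}\,\mathrm m^{-1}$.

Let $B=B_C/\lambda_0^2$ and $x=\nu_{\rm out}/\nu_{\rm in}$. Equation~\eqref{null} reads $x^2+x+1=(n_v-A_C)/B$, which gives $x=1.85851$. The phase indices are $n_{\rm in}=1.470746$, $n_{\rm out}=1.502026$ and $n_p=1.484821$. The group indices of the probe are $n_{g,\rm in}=1.496239$ and $n_{g,\rm out}=1.590079$. For $z_*$ we take the distance at which a free probe would reach the center of the RIP,
\begin{equation}
z_*=\frac{c\tau_0}{n_v-n_{g,\rm in}}=6.14\ \mathrm{mm}.
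\end{equation}
Then $S_*=1.866\times10^{-9}$ and $\Phi_*/c^2=6.79\times10^{-19}$.

By Eq.~\eqref{null}, the factors of $N$ in Eqs.~\eqref{K} and \eqref{Tprime} do not contribute to $\delta\nu$. If $\delta n_v$ is any further change of $cT'$ at $z_*$, Eq.~\eqref{thin} gives
\begin{equation}
\frac{\delta\nu}{2\nu_{\rm out}}=D\left[\frac{PS_*}{2}\,\frac{x\,n_{\rm out}^3-n_{\rm in}^3}{x-1}+\delta n_v\right],\qquad
D=\frac{x-1}{2x\,(n_{g,\rm out}-n_v)}=4.4746 .
\end{equation}
There are three contributions.

The first term in the bracket describes the photoelastic effect on the probe. It equals $3.63020\,PS_*/2$ and contributes $2.2010\,S_*$.

The photoelastic change of the group index of the pump is
\begin{equation}\label{dng}
\delta n_v=-\frac{PS_*}{2}\,\big(3n_p^2n_v-2n_p^3\big)=-3.62836\,\frac{PS_*}{2},
\end{equation}
and contributes $-2.1999\,S_*$.

For the factor \eqref{extra}, note that $\tilde\kappa_0\propto(1-\Phi/c^2)\,\beta(\nu_p/N,S)$ in isotropic coordinates. The factor therefore adds
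\begin{equation}
\delta n_v=n_v\left[\Big(1+\frac{n_v}{n_p}\Big)\frac{\Phi_*}{c^2}+\frac{PS_*}{2}\,n_p^2\right],
\end{equation}
which contributes $14.02\,\Phi_*/c^2+2.0565\,S_*$.

These contributions and the ordinary redshift give Table~\ref{tab:single}. The omitted term, which is independent of $z_*$, also benefits from the cancellation. With Eq.~\eqref{Tprime}, the photoelastic part of $h_1$ is proportional to $y\,n(y)^3-3.62836\,y$, where $y=\nu/\nu_{\rm in}$. This convex function has its minimum at $y=\nu_p/\nu_{\rm in}$ and varies by only $0.07$ on $[1,x]$. For comparison, $y\,n(y)^3$ alone varies by $3.12$.

\section{Spectral measure of the trapped probe}\label{app:PT}

Property (i) is the Thomas--Reiche--Kuhn sum rule. Direct differentiation gives $(\hat H_0-E_0)(\tau\psi_0)=-|\beta_2|\psi_0'$. Both $\tau\psi_0$ and $\psi_0'$ are odd, and $\hat H_0-E_0$ is invertible on odd functions. Hence
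\begin{equation}
\int d\mu=2|\beta_2|\,\big\langle\psi_0',(\hat H_0-E_0)^{-1}\psi_0'\big\rangle=-2\int\tau\,\psi_0\psi_0'\,d\tau=1 .
\end{equation}

For (ii) and (iii) we use the known spectrum of $-\partial_y^2-\alpha(\alpha+1)\,\mathrm{sech}^2y$~\cite{landau}. It consists of the continuum $[0,\infty)$ and the eigenvalues $-(\alpha-j)^2$, for integers $0\le j<\alpha$, with parity $(-1)^j$. The two lowest eigenfunctions are $\mathrm{sech}^\alpha y$ and $\tanh y\,\mathrm{sech}^{\alpha-1}y$. With $y=\tau/T_0$ this gives Eq.~\eqref{q}.

We need the integrals
\begin{equation}
I_a=\int_{-\infty}^\infty\mathrm{sech}^ay\,dy=\frac{\sqrt\pi\,\Gamma(\frac a2)}{\Gamma(\frac{a+1}2)},\qquad
\int_{-\infty}^\infty\tanh^2y\,\mathrm{sech}^ay\,dy=\frac{I_a}{a+1}.
\end{equation}
The squared norms of the two eigenfunctions are $I_{2\alpha}$ and $I_{2\alpha-2}/(2\alpha-1)$. The overlap of the second with the derivative of the first is $-I_{2\alpha-1}/2$. Therefore
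\begin{equation}
\rho(\{q\})=\frac{2\alpha-1}{4T_0^2}\,\frac{I_{2\alpha-1}^2}{I_{2\alpha}I_{2\alpha-2}}=\frac{2\alpha-1}{4T_0^2}\,C_\alpha,\qquad
W^2=\frac{\alpha^2}{(2\alpha+1)T_0^2}.
\end{equation}
Multiplying the first expression by $2|\beta_2|/q$ proves (ii). Dividing it by the second proves Eq.~\eqref{f}.

Since $\hat\Omega\psi_0$ is odd, the remaining weight lies on the odd states with $j\ge3$ and on the continuum. For $2\le\alpha\le3$ only the continuum is present, and it starts at $k/q=\alpha^2/(2\alpha-1)\ge4/3$. For $\alpha>3$ the lowest remaining state is $j=3$, with $k/q=(6\alpha-9)/(2\alpha-1)>9/5$. This proves (iii).

\section{Parameters of the example}\label{app:par}

For Table~\ref{tab:folded} we take a pump at $1550$~nm with $T_0=0.5$~ps and $\beta_{2p}=-20\,\mathrm{ps^2/km}$. The probe has $\beta_2=-1\,\mathrm{ps^2/km}$ and $\nu_0/\nu_p=\gamma/\gamma_p=0.9$. It follows that $\alpha=8$, $2\pi/q=209$~m and $W=3.9\,\mathrm{ps}^{-1}$. In a stiff medium $\mathcal G=-21.2$.

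We use the values of $g$, $c_s$ and $P$ and the photoelastic law of Appendix~\ref{app:single}. We take the phase indices $1.445$ for the probe and $1.447$ for the pump, with the common group index $1.465$. Applying the formula in Eq.~\eqref{dng} to each carrier gives $c\,\partial_S(\beta_1-\beta_{1p})=4.47\times10^{-5}$. Since $c\nu_0|\beta_2|=3.28\times10^{-4}$, the photoelastic part of $\mathcal G$ is $0.136\,c^2/c_s^2$. For a real waveguide this strain derivative would have to be measured.

\begin{thebibliography}{99}
\bibitem{gordon} W. Gordon, Ann. Phys. (Leipzig) \textbf{377}, 421 (1923).
\bibitem{plebanski} J. Plebanski, Phys. Rev. \textbf{118}, 1396 (1960).
\bibitem{philbin} T. G. Philbin \emph{et al.}, Science \textbf{319}, 1367 (2008).
\bibitem{rubino} E. Rubino \emph{et al.}, Sci. Rep. \textbf{2}, 932 (2012).
\bibitem{gorbach} A. V. Gorbach and D. V. Skryabin, \emph{Theory of radiation trapping by the accelerating solitons in optical fibers}, arXiv:0707.1598.
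\bibitem{robertson} S. Robertson and U. Leonhardt, Phys. Rev. A \textbf{81}, 063835 (2010).
\bibitem{belenchia} A. Belenchia, F. Spengler, D. R\"atzel, and D. Braun, \emph{Non-linear media in weakly curved spacetime: optical solitons and probe pulses for gravimetry}, arXiv:2402.09930 (version of February 2024).
\bibitem{manly} S. Manly and E. Page, \emph{Experimental feasibility of measuring the gravitational redshift of light using dispersion in optical fibers}, arXiv:gr-qc/0008004.
\bibitem{hilweg} C. Hilweg \emph{et al.}, New J. Phys. \textbf{19}, 033028 (2017).
\bibitem{dressel} J. Dressel, S. G. Rajeev, J. C. Howell, and A. N. Jordan, \emph{Gravitational red-shift and deflection of slow light}, arXiv:0810.4849.
\bibitem{paczos} J. Paczos, P. T. Grochowski, N. Bruno, E. Distante, S. Welte, and M. Zych, \emph{Spectrally enhanced gravitational redshift signals in photonic interferometry}, arXiv:2610.18131.
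\bibitem{schutzhold} R. Sch\"utzhold, \emph{Stimulated emission or absorption of gravitons by light}, Phys. Rev. Lett. \textbf{135}, 171501 (2025).
\bibitem{he} W.-T. He, S.-Q. Ma, and K.-M. Xu, \emph{Adaptive quantum metrology of gravitational waves}, arXiv:2611.11157.
\bibitem{melchert} O. Melchert \emph{et al.}, Phys. Rev. Lett. \textbf{123}, 243905 (2019).
\bibitem{melchert2} O. Melchert \emph{et al.}, \emph{Two-color soliton meta-atoms and molecules}, Optik \textbf{280}, 170772 (2023), arXiv:2303.01279.
\bibitem{loop} \emph{Controlled manipulation of solitons in a recirculating fiber loop using external potentials}, arXiv:2506.13544.
\bibitem{perlick} V. Perlick, \emph{Ray Optics, Fermat's Principle, and Applications to General Relativity} (Springer, 2000).
\bibitem{agrawal} G. P. Agrawal, \emph{Nonlinear Fiber Optics}, 5th ed. (Academic Press, 2013).
\bibitem{spengler} F. Spengler, A. Belenchia, D. R\"atzel, and D. Braun, \emph{Optical solitons in curved spacetime}, arXiv:2301.04986 (version of January 2023), Eqs.~(24) and (25).
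\bibitem{kubo} R. Kubo, J. Phys. Soc. Jpn. \textbf{12}, 570 (1957).
\bibitem{pang} S. Pang and A. N. Jordan, Nat. Commun. \textbf{8}, 14695 (2017).
\bibitem{plansinis} B. W. Plansinis, W. R. Donaldson, and G. P. Agrawal, J. Opt. Soc. Am. B \textbf{33}, 1112 (2016).
\bibitem{fermi} E. Fermi, Phys. Rev. \textbf{75}, 1169 (1949).
\bibitem{landau} L. D. Landau and E. M. Lifshitz, \emph{Quantum Mechanics: Non-Relativistic Theory}, 3rd ed. (Pergamon, 1977), \S23.
\end{thebibliography}

\end{document}
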